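\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Harmonic spinors on moduli spaces of monopoles and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the no-exotics conjecture in the geometric form proposed by Moore, Royston and Van den Bleeken and extended by Brennan and Moore. On a moduli space of smooth or singular monopoles, the kernel of the closure of the Dirac operator, twisted by a triholomorphic Killing field and any hyperholomorphic bundle, consists of primitive forms of middle Dolbeault degree. The same holds for instantons on every complete noncompact hyperk\"ahler four-manifold. We also show that, for bundles of bounded curvature, bubbling at finitely many points leaves the operator essentially self-adjoint.
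\end{abstract}

Let $(M,g,I,J,K)$ be a hyperk\"ahler manifold of real dimension $4N$, with K\"ahler forms $\omega_I,\omega_J,\omega_K$. A Hermitian bundle $V$ with a unitary connection is \emph{hyperholomorphic} if its curvature has type $(1,1)$ for each of $I,J,K$. Given such a bundle and a triholomorphic Killing field $Y$, the twisted Dirac operator is
\begin{equation*}
D_Y=\sqrt2\,(\db_Y+\db_Y^{\,*}),\qquad \db_Y=\db-i\,(Y^\flat)^{0,1}\wedge .
\end{equation*}
It acts on $V$-valued spinors, which are the $V$-valued $(0,*)$-forms of $(M,I)$. Locally $Y=\frac12I(\nabla\varphi)$ for a real function $\varphi$, and then $\db_Y=e^{-\varphi/2}\,\db\,e^{\varphi/2}$. So $D_Y$ is conjugate to the Dolbeault--Dirac operator of the weighted measure $e^{-\varphi}dv$.

Denote by $\HH$ the kernel of the closure of $D_Y$. Thus $\psi\in\HH$ if there are smooth compactly supported $\psi_j$ with $\psi_j\to\psi$ and $D_Y\psi_j\to0$ in $L^2$. When $M$ is complete, $\HH$ is the space of all $L^2$ solutions of $D_Y\psi=0$. In general it is the space of zero energy states of the Friedrichs extension of $D_Y^2$. The operator
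\begin{equation*}
L=\bar\Omega\wedge,\qquad \bar\Omega=\omega_J-i\,\omega_K\in\Lambda^{0,2},
\end{equation*}
and its adjoint generate an action of $\mathfrak{su}(2)$ on $\HH$, known as the $R$-symmetry. A spinor is invariant under it exactly when it is a \emph{primitive $(0,N)$-form}, that is, when it has degree $N$ and is annihilated by $L$ and $L^*$.

When $M$ is a moduli space of monopoles, $\HH$ is the semiclassical space of BPS states of a four-dimensional $\mathcal N=2$ gauge theory. Gaiotto, Moore and Neitzke \cite{GMN} conjectured that the $R$-symmetry acts trivially on BPS states. This is the no-exotics conjecture. Moore, Royston and Van den Bleeken \cite[\S4.1]{MRV1} posed it as a problem in differential geometry, for smooth and singular monopoles with $V$ trivial. Brennan and Moore \cite[\S4]{BM} extended it to the hyperholomorphic bundles that describe matter fields and Wilson--'t~Hooft lines, under the name of the generalized Sen conjecture. Our main result establishes it for every hyperholomorphic bundle.

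\begin{theorem}\label{monopole}
Let $G$ be a compact Lie group. Let $M$ be the smooth locus of a moduli space of framed $G$-monopoles on $\R^3$ with finitely many Dirac singularities, possibly none, or a strongly centered moduli space of smooth $G$-monopoles. Give $M$ its $L^2$ hyperk\"ahler structure. Then, for every $V$ and $Y$, all elements of $\HH$ are primitive $(0,N)$-forms.
\end{theorem}

In particular, all elements of $\HH$ have the same chirality. So wherever the operator is Fredholm, an index computation such as that of Stern and Yi \cite{SY} gives the dimension of the kernel. The theorem is a vanishing statement, and it does not address the dimension count in Sen's original conjecture.

The earlier evidence is of two kinds. The absence of exotics was derived from the cohomology of quiver moduli for pure $SU(n)$ theories in \cite{CDMMS} and for pure simply laced theories in \cite{DS}. C\'ordova and Dumitrescu \cite{CD} announced a general argument within quantum field theory. These works do not analyze the operator $D_Y$. On the geometric side, Hitchin \cite{H}, building on Gromov \cite{G} and Jost--Zuo \cite{JZ}, showed that $L^2$ harmonic forms on a complete $M$ lie in the middle degree if a Killing field of linear growth rotates the complex structures. He verified this hypothesis for smooth $SU(2)$ monopoles, and in that case his argument can be combined with Verbitsky's identities \cite{V} to treat spinors. Rotations are not available when the singularities are not collinear. Our proof uses no symmetry of $M$ and no asymptotic information about its metric.

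The analytic tool is the following statement, valid on any hyperk\"ahler manifold.

\begin{theorem}\label{vanishing}
The space $\HH$ is preserved by $L$ and $L^*$. Let $u\geq1$ be a smooth function on $M$ with bounded gradient. Let $\beta$ be a smooth $(0,1)$-form such that $\db\beta$ is bounded and $|\beta|\leq Cu$. Then
\begin{equation*}
\int_M\langle\db\beta\wedge\psi,\eta\rangle=0\qquad\text{for all }\psi,\eta\in\HH .
\end{equation*}
\end{theorem}

This is analogous to a theorem of Munteanu and Wang \cite{MW} for functions on K\"ahler manifolds. Their observation is that a weight $e^{-\varphi}$ does not disturb the K\"ahler integration by parts when $I(\nabla\varphi)$ is Killing. Consequently, a $\varphi$-harmonic function of finite energy satisfies extra equations, provided a linear growth condition controls the cut-off errors. No curvature bound is involved. Here the weight is of the same kind, and the extra equation is $D_YL\psi=0$. The commutation relation behind it is due to Verbitsky \cite{V}, and the cut-off argument is that of \cite{G,JZ,H}.

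One would like to take $\db\beta=\bar\Omega$, but no such $\beta$ of linear growth is given. Instead, we view monopoles as instantons on a four-manifold $X$ and write $\bar\Omega$ as an integral over $X$ of forms $\varpi_x$. The function
\begin{equation*}
h(x)=\int_M\langle\varpi_x\wedge\psi,L\psi\rangle
\end{equation*}
is integrable on $X$, with integral $\|L\psi\|^2$. Each compactly supported test form on $X$ produces a form $\beta$ on $M$ whose linear growth is automatic. Theorem \ref{vanishing} then shows that $h$ is holomorphic, and a Liouville theorem on $X$ gives $h=0$. The use of a local density for the $R$-symmetry is in the spirit of \cite{CD}.

The argument applies to any \emph{hyperk\"ahler family of instantons}. This notion, made precise in Definition \ref{family}, records the standard properties of the $L^2$ metric in Coulomb gauge.

\begin{theorem}\label{instanton}
Let $\bar X$ be a complete, connected, noncompact hyperk\"ahler four-manifold, and let $Z\subset\bar X$ be a closed set of zero two-dimensional Hausdorff measure. Let $M$ be a hyperk\"ahler family of instantons on $X=\bar X\setminus Z$. Then, for every $V$ and $Y$, all elements of $\HH$ are primitive $(0,N)$-forms. If $M$ is complete, every $L^2$ harmonic differential form on $M$ has type $(N,N)$.
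\end{theorem}

This covers $L^2$ moduli spaces of instantons on all gravitational instantons, and of periodic and doubly periodic monopoles with or without singularities. Noncompactness cannot be dropped. Indeed, the flat $U(1)$ connections on a flat four-torus form a family for which $\HH$ contains the constant functions.

Finally, we consider the domain of $D_Y$. Moduli spaces of singular monopoles can be incomplete, because energy may concentrate at the singular points. Call a family \emph{complete up to bubbling at} a finite set $S\subset X$ if a path of finite length in $M$ has a limit in $M$ whenever the curvatures $F_t$ along it satisfy
\begin{equation}\label{bubble}
\lim_{r\to0}\ \sup_t\int_{B_p(r)}|F_t|^2=0\qquad\text{for all }p\in S .
\end{equation}

\begin{theorem}\label{selfadjoint}
Let $M$ be a hyperk\"ahler family of instantons that is complete up to bubbling at a finite set. Assume that $V$ has bounded curvature and that $Y$ is bounded on bounded subsets of $M$. Then $D_Y$ is essentially self-adjoint, so $\HH$ contains every $L^2$ solution of $D_Y\psi=0$.
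\end{theorem}

In \cite[\S2]{MRV1} the singularities of the moduli space are described as arising from bubbling. Granting that description, which we do not prove, Theorems \ref{monopole} and \ref{selfadjoint} apply to all $L^2$ solutions in the setting of \cite{MRV1}. Theorems \ref{monopole}--\ref{instanton} do not depend on it. If $D_Y$ is not essentially self-adjoint, we make no claim about $L^2$ solutions outside $\HH$.

\section{A vanishing theorem for $\varphi$-harmonic spinors}

This section contains the proof of Theorem \ref{vanishing}. We set $\omega_I(v,w)=g(Iv,w)$, and likewise for $J$ and $K$. Clifford multiplication is given by
\begin{equation*}
c(\theta)=\sqrt2\,\theta\wedge,\qquad c(\bar\theta)=-\sqrt2\,(\theta\wedge)^*\qquad\text{for }\theta\in\Lambda^{0,1}.
\end{equation*}
For a two-form, $c(\tau)=\sum_{i<j}\tau_{ij}\,c(e^i)c(e^j)$. Identifying two-forms with skew endomorphisms, one has
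\begin{equation}\label{bracket}
[c(\tau),c(\tau')]=2\,c([\tau,\tau']).
\end{equation}
The operators $c(\omega_I),c(\omega_J),c(\omega_K)$ are parallel and skew-adjoint. They satisfy
\begin{equation}\label{sl2}
\begin{gathered}
2L=c(\omega_J)-i\,c(\omega_K),\qquad 2L^*=-c(\omega_J)-i\,c(\omega_K),\\
c(\omega_I)=2i(q-N)\quad\text{on }(0,q)\text{-forms}.
\end{gathered}
\end{equation}
We prove the theorem together with the criterion through which it will be used.

\begin{theorem}\label{vanishing1}
Let $M$ be hyperk\"ahler, $V$ hyperholomorphic, and $Y$ a triholomorphic Killing field.

{\rm(i)} $L$ and $L^*$ preserve $\HH$.

{\rm(ii)} If $u\geq1$ is smooth with bounded gradient, and $\beta$ is a smooth $(0,1)$-form with $|\beta|\leq Cu$ and $|\db\beta|\leq C$, then $\int_M\langle\db\beta\wedge\psi,\eta\rangle=0$ for all $\psi,\eta\in\HH$.

{\rm(iii)} If $L$ vanishes on $\HH$, then $\HH$ consists of primitive $(0,N)$-forms.
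\end{theorem}

\begin{proof}[Proof of Theorem \ref{vanishing1}]
We first deal with the weight. Since $Y$ is Killing and preserves $I,J,K$, the skew endomorphism $\nabla Y$ commutes with $I,J,K$. Hence $dY^\flat$ has type $(1,1)$ for all three. The connection $\nabla^V-iY^\flat$ is therefore hyperholomorphic, and $D_Y$ is its Dirac operator. So we may take $Y=0$ and write $D$ for $D_Y$.

As $M$ is Ricci flat, the Lichnerowicz formula reads
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+c(F_V).
\end{equation}
Let $T$ be one of $c(\omega_I),c(\omega_J),c(\omega_K)$. It is parallel, and it commutes with $c(F_V)$ by (\ref{bracket}). Thus the unitary operators $e^{tT}$ commute with $D^2$, and
\begin{equation*}
\|De^{tT}\psi_j\|=\|D\psi_j\|
\end{equation*}
for compactly supported $\psi_j$. It follows that $e^{tT}$ preserves the closed subspace $\HH$. Differentiating at $t=0$ and using (\ref{sl2}) gives (i).

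For (ii), note that $\db^2=0$ implies
\begin{equation*}
\|D\psi_j\|^2=2\|\db\psi_j\|^2+2\|\db^*\psi_j\|^2
\end{equation*}
for compactly supported $\psi_j$. So $\psi$ is the $L^2$ limit of such $\psi_j$ with $\db\psi_j\to0$. The same identity shows that $\db^*\eta=0$.

Let $\chi=\chi_0(u/R)$, where $\chi_0:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. Then $\chi\beta$ is bounded. Also, $|d\chi||\beta|$ is supported in $\{u\geq R\}$ and bounded independently of $R$. Since $\chi\beta\wedge\psi_j$ has compact support,
\begin{align*}
0&=\int_M\langle\db(\chi\beta\wedge\psi_j),\eta\rangle\\
&=\int_M\langle\chi\,\db\beta\wedge\psi_j+\db\chi\wedge\beta\wedge\psi_j-\chi\beta\wedge\db\psi_j,\eta\rangle .
\end{align*}
Letting $j\to\infty$, we obtain
\begin{equation*}
\left|\int_M\chi\,\langle\db\beta\wedge\psi,\eta\rangle\right|\leq C\int_{\{u\geq R\}}|\psi||\eta| .
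\end{equation*}
Now (ii) follows as $R\to\infty$.

For (iii), let $\psi\in\HH$. By (i), $L^*\psi\in\HH$, so $\|L^*\psi\|^2=\int_M\langle LL^*\psi,\psi\rangle=0$. By (\ref{sl2}), both $c(\omega_J)$ and $c(\omega_K)$ annihilate $\psi$. So does their commutator $4c(\omega_I)$, which means that $\psi$ has degree $N$.
\end{proof}

\section{Spinors on instanton moduli spaces}

Let $X$ be a hyperk\"ahler four-manifold, not necessarily complete, with K\"ahler forms $\sigma_I,\sigma_J,\sigma_K$. Orient $X$ so that these are self-dual, and put $\sigma=\sigma_J+i\sigma_K$. The complex structures act on one-forms by $Ia=-a\circ I$, and
\begin{equation}\label{point}
\langle Ia,a'\rangle\,dv=\sigma_I\wedge a\wedge a',
\end{equation}
with the same formula for $J$ and $K$. Fix a principal $G$-bundle $Q$ over $X$. Fix also an invariant inner product on the Lie algebra of $G$, extended complex bilinearly.

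Let $W$ be a manifold and $\mathbb A$ a smooth connection on $Q\times W\to X\times W$. We write $A$ for its restriction to a slice $X\times\{m\}$. Its curvature $\mathbb F$ has three components. These are the curvature $F$ of $A$, the one-forms $a_v=\mathbb F(v,\cdot)$ on $X$ for $v\in TW$, and the sections $\Theta(v,w)=\mathbb F(v,w)$. For commuting vector fields $v,w$ on $W$, the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla_vF=d_Aa_v,\qquad \nabla_va_w-\nabla_wa_v=-d_A\Theta(v,w).
\end{equation}

\begin{definition}\label{family}
A \emph{hyperk\"ahler family of instantons} on $X$ is a hyperk\"ahler manifold $M$ covered by open sets $W$, each carrying a connection $\mathbb A$ as above. These connections are gauge equivalent on overlaps and satisfy the following.

(F1) $F$ is anti-self-dual on every slice.

(F2) $a_v\in L^2(X)$ and $g(v,w)=\int_X\langle a_v,a_w\rangle$. Moreover, $a_{Iv}=Ia_v$, $a_{Jv}=Ja_v$ and $a_{Kv}=Ka_v$.

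(F3) $\Theta$ has type $(1,1)$ for $I$, $J$ and $K$.
\end{definition}

For a moduli space with its $L^2$ structure, $\mathbb A$ is the universal connection of Atiyah and Singer \cite{AS}. To construct it, choose representatives $A(m)$ over a coordinate chart. Let $\epsilon_j$ be the infinitesimal gauge transformation that puts $\partial_jA-d_A\epsilon_j$ in Coulomb gauge, and set
\begin{equation}\label{universal}
\mathbb A=A+\sum_j\epsilon_j\,dm^j .
\end{equation}
Then $a_v$ is the Coulomb representative of $v$, and (F2) is the definition of the $L^2$ structure. The form $\Theta$ is the curvature of the Coulomb connection on the bundle of solutions over $M$, so it takes values in the Lie algebra of the gauge group. Condition (F3) is then well known, compare \cite{GN}. We include its proof.

\begin{lemma}\label{type}
Assume {\rm(F2)} and $d_A^*a_v=0$. If $\Theta$ takes values in a vector space of sections on which $d_A^*d_A$ is injective, then {\rm(F3)} holds.
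\end{lemma}

\begin{proof}
Differentiate $d_A^*a_w=0$ along $v$. In an orthonormal frame of $X$ this gives
\begin{equation*}
d_A^*\nabla_va_w=\sum_\mu[a_{v,\mu},a_{w,\mu}].
\end{equation*}
Antisymmetrizing and using (\ref{bianchi}), we find
\begin{equation*}
d_A^*d_A\Theta(v,w)=-2\sum_\mu[a_{v,\mu},a_{w,\mu}].
\end{equation*}
The right side is unchanged when $(v,w)$ is replaced by $(Iv,Iw)$, since $I$ is orthogonal on $T^*X$. Hence $\Theta(Iv,Iw)=\Theta(v,w)$. The same applies to $J$ and $K$.
\end{proof}

For a smooth compactly supported one-form $b$ and function $\zeta$ on $X$, define a one-form and a function on $M$ by
\begin{equation*}
\beta_b(v)=\int_Xb\wedge\langle F\wedge a_v\rangle,\qquad e_\zeta=\int_X\zeta\,|F|^2\,dv .
\end{equation*}
Both are gauge invariant, hence globally defined and smooth. They are slant products of the Chern--Weil form of $\mathbb A$, as in Donaldson's $\mu$-map \cite{DK}.

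\begin{lemma}\label{slant}
We have $de_\zeta=2\beta_{d\zeta}$ and
\begin{equation}\label{dbeta}
d\beta_b(v,w)=\int_Xdb\wedge\big(\langle a_v\wedge a_w\rangle-\langle F,\Theta(v,w)\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $|F|^2dv=-\langle F\wedge F\rangle$. From (\ref{bianchi}) and $d_AF=0$,
\begin{equation*}
\partial_ve_\zeta=-2\int_X\zeta\,d\langle F\wedge a_v\rangle=2\int_Xd\zeta\wedge\langle F\wedge a_v\rangle .
\end{equation*}
Next, for commuting $v$ and $w$,
\begin{align*}
\partial_v\langle F\wedge a_w\rangle-\partial_w\langle F\wedge a_v\rangle
&=\langle d_Aa_v\wedge a_w\rangle-\langle a_v\wedge d_Aa_w\rangle-\langle F\wedge d_A\Theta(v,w)\rangle\\
&=d\big(\langle a_v\wedge a_w\rangle-\langle F,\Theta(v,w)\rangle\big).
\end{align*}
Wedging with $b$ and integrating by parts yields (\ref{dbeta}).
\end{proof}

We can now prove Theorem \ref{instanton}.

\begin{theorem}\label{instanton1}
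Let $X=\bar X\setminus Z$, where $\bar X$ is a complete, connected, noncompact hyperk\"ahler four-manifold and $Z$ is closed with zero two-dimensional Hausdorff measure. On a hyperk\"ahler family $M$ of instantons on $X$, the space $\HH$ consists of primitive $(0,N)$-forms for every $V$ and $Y$. If $M$ is complete, its $L^2$ harmonic forms have type $(N,N)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{instanton1}]
All types below refer to $I$. Extend $v\mapsto a_v$ complex linearly. By (F2), $a_v$ has type $(0,1)$ on $X$ when $v\in T^{1,0}M$, and type $(1,0)$ when $v\in T^{0,1}M$.

For $x\in X$, define a two-form $\varpi_x$ on $M$ by
\begin{equation*}
\varpi_x(v,w)\,dv(x)=\big(\bar\sigma\wedge\langle a_v\wedge a_w\rangle\big)(x).
\end{equation*}
As $\bar\sigma$ has type $(0,2)$, this vanishes when $v\in T^{1,0}M$. So $\varpi_x$ has type $(0,2)$. For an orthonormal basis $v_1,\dots,v_{4N}$ of $T_mM$, put
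\begin{equation}\label{rho}
\rho(x)=\sum_j|a_{v_j}(x)|^2,\qquad\text{so that}\qquad\int_X\rho=4N .
\end{equation}
Then $|\varpi_x|\leq C(N)\rho(x)$. Together with (\ref{point}) and (F2), this shows that at every point of $M$
\begin{equation}\label{density}
\int_X\varpi_x\,dv(x)=\bar\Omega,\qquad\int_X|\varpi_x|\,dv(x)\leq C(N).
\end{equation}

Let $\psi\in\HH$ and $\eta=L\psi$. By Theorem \ref{vanishing1}(i), $\eta\in\HH$. By (\ref{density}), the function $\langle\varpi_x\wedge\psi,\eta\rangle$ is integrable on $X\times M$. Fubini's theorem shows that
\begin{equation*}
h(x)=\int_M\langle\varpi_x\wedge\psi,\eta\rangle
\end{equation*}
defines an element of $L^1(X)$, with
\begin{equation}\label{total}
\int_Xh=\|L\psi\|^2 .
\end{equation}

We claim that $h$ is holomorphic. Let $b$ be a smooth compactly supported $(0,1)$-form on $X$, and write $\db b=k\,\bar\sigma$. Since $F$ has type $(1,1)$, the form $b\wedge\langle F\wedge a_v\rangle$ vanishes when $a_v$ has type $(0,1)$. Therefore $\beta_b$ is a $(0,1)$-form on $M$. For $v,w\in T^{0,1}M$, we have $\Theta(v,w)=0$ by (F3), and $\langle a_v\wedge a_w\rangle$ has type $(2,0)$. So (\ref{dbeta}) becomes
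\begin{equation}\label{dbar}
\db\beta_b=\int_Xk(x)\,\varpi_x\,dv(x).
\end{equation}
By (\ref{density}), $\db\beta_b$ is bounded on $M$.

It remains to control the growth of $\beta_b$. Choose a real function $\zeta\in C_c^\infty(X)$ equal to $1$ on the support of $b$. Set
\begin{equation*}
e=e_{\zeta^2},\qquad u=(1+e)^{1/2}.
\end{equation*}
By the Cauchy--Schwarz inequality and Lemma \ref{slant},
\begin{align*}
|\beta_b(v)|&\leq C\sup|b|\;e^{1/2}\,|v|,\\
|de(v)|&=4\left|\int_X\zeta\,d\zeta\wedge\langle F\wedge a_v\rangle\right|\leq C\sup|d\zeta|\;e^{1/2}\,|v| .
\end{align*}
Hence $|\beta_b|\leq Cu$ and $|\nabla u|\leq C$, with constants independent of the point of $M$. Theorem \ref{vanishing1}(ii) now applies. With (\ref{dbar}) and Fubini's theorem, it gives $\int_Xkh\,dv=0$. Since $\bar\sigma\wedge\sigma=4\,dv$, this says that
\begin{equation*}
\int_Xh\;\db b\wedge\sigma=0
\end{equation*}
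for all such $b$. As $\sigma$ is a nowhere vanishing holomorphic two-form, $\db h=0$ in the sense of distributions. The claim follows from elliptic regularity.

By a theorem of Shiffman \cite{Sh}, holomorphic functions on a complex surface extend across closed sets of zero two-dimensional Hausdorff measure. So $h$ extends to $\bar X$, and $|h|$ is an integrable subharmonic function there. Because $\bar X$ is complete and Ricci flat, the mean value inequality of Li and Schoen \cite{LS} gives
\begin{equation*}
|h|(x)\leq\frac{C}{\mathrm{Vol}(B_x(r))}\int_{\bar X}|h|\qquad\text{for all }r>0,
\end{equation*}
with an absolute constant $C$. A complete noncompact manifold with nonnegative Ricci curvature has infinite volume \cite{Y}. Hence $h=0$, and $L\psi=0$ by (\ref{total}). The first assertion now follows from Theorem \ref{vanishing1}(iii).

Finally, let $M$ be complete. The bundle $\Lambda^{p,0}$ with the Levi-Civita connection is hyperholomorphic. The $(p,q)$-component of an $L^2$ harmonic form is again harmonic, so it lies in $\HH$ for $V=\Lambda^{p,0}$ and $Y=0$. It therefore vanishes unless $q=N$. By conjugation, it also vanishes unless $p=N$.
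\end{proof}

\section{Spinors on monopole moduli spaces}

Let $P\subset\R^3$ be a finite set and $U=\R^3\setminus P$. A monopole is a solution $(A,\Phi)$ on $U$ of the Bogomolny equation
\begin{equation*}
F_A=*\,d_A\Phi,
\end{equation*}
with prescribed mass and charge at infinity and prescribed Dirac singularities at $P$. Put $X=U\times S^1$, oriented by $d\theta\wedge dx^1\wedge dx^2\wedge dx^3$, where the circle has length one. The equation says that $\hat A=A+\Phi\,d\theta$ is anti-self-dual on $X$.

For the construction of the framed moduli space we refer to \cite{AH,Me} in the smooth case and to \cite{K,MRV1,MRV2} in the singular case. We need only the following features of the definition.

(a) The Lie algebra of the gauge group $\mathcal G$ consists of sections that are bounded on $U$ and tend to zero at infinity.

(b) Over the smooth locus, the solutions form a principal $\mathcal G$-bundle, with local sections that are smooth in all variables. Tangent vectors are represented by $L^2$ solutions of the linearized equation in Coulomb gauge. The hyperk\"ahler structure is given by the $L^2$ inner product and the complex structures of $X$.

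In the absence of singularities, the universal cover of the moduli space is a hyperk\"ahler product $\R^4\times M_0$. The factor $M_0$ is the strongly centered moduli space.

\begin{theorem}\label{monopole1}
Let $M$ be the smooth locus of a framed monopole moduli space, or a strongly centered moduli space. For every $V$ and $Y$, the space $\HH$ consists of primitive $(0,N)$-forms.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{monopole1}]
Consider first the framed moduli space. By (b), formula (\ref{universal}) applied to $\hat A$ defines connections that satisfy (F1) and (F2), and $\Theta$ takes values in the Lie algebra of $\mathcal G$.

Suppose that $\xi$ lies in this Lie algebra and $d_{\hat A}^*d_{\hat A}\xi=0$. Then
\begin{equation*}
\Delta|\xi|^2=2|d_{\hat A}\xi|^2\geq0\qquad\text{on }U .
\end{equation*}
For $\delta>0$, the function $|\xi|^2-\delta\sum_{p\in P}|x-p|^{-1}$ is subharmonic on $U$. By (a), it tends to $0$ at infinity and to $-\infty$ at $P$. So it is nonpositive by the maximum principle, and letting $\delta\to0$ gives $\xi=0$. Lemma \ref{type} now yields (F3).

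Thus $M$ is a hyperk\"ahler family of instantons on $X$. The same holds for $M_0$, since Definition \ref{family} is preserved under pull-back by an isometric immersion that commutes with $I,J,K$. Finally, $X=\bar X\setminus Z$ with
\begin{equation*}
\bar X=\R^3\times S^1,\qquad Z=P\times S^1,
\end{equation*}
and $Z$ is a finite union of circles. The conclusion follows from Theorem \ref{instanton1}.
\end{proof}

The conjecture of \cite[\S4.1]{MRV1} is the case where $V$ is trivial and $Y$ is induced by a gauge transformation with a prescribed value at infinity. The conjecture of \cite[\S4]{BM} is the case $V=\mathcal E_{\mathrm{line}}\otimes\mathrm{Spin}(\mathcal E_{\mathrm{matter}})$.

\section{Essential self-adjointness}

In this section we prove Theorem \ref{selfadjoint}. The idea is to pair the energy density with a Green's function of $X$. This produces a function on $M$ that behaves like the Green's function of a singular set of codimension four. We start with a local form of Maciocia's observation \cite{Ma} that the second moment of the energy density is a K\"ahler potential on the moduli space of instantons on $\R^4$.

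\begin{lemma}\label{laplace}
On a hyperk\"ahler family of instantons, with $\rho$ as in {\rm(\ref{rho})},
\begin{equation*}
\Delta_Me_\zeta=\frac12\int_X(\Delta\zeta)\,\rho\,dv\qquad\text{for all }\zeta\in C_c^\infty(X).
\end{equation*}
\end{lemma}

\begin{proof}
Since $F$ has type $(1,1)$, we have $d\zeta\wedge\langle F\wedge Ia_v\rangle=-Id\zeta\wedge\langle F\wedge a_v\rangle$. So Lemma \ref{slant} gives $Ide_\zeta=2\beta_{Id\zeta}$. On a K\"ahler manifold, $\Delta e=\frac12\sum_jd(Ide)(v_j,Iv_j)$. Hence, by (\ref{dbeta}),
\begin{equation*}
\Delta_Me_\zeta=\sum_j\int_Xd(Id\zeta)\wedge\big(\langle a_{v_j}\wedge Ia_{v_j}\rangle-\langle F,\Theta(v_j,Iv_j)\rangle\big).
\end{equation*}
By (F3), the sum $\sum_j\Theta(v_j,Iv_j)$ changes sign when $v_j$ is replaced by $Jv_j$. It does not depend on the basis, so it is zero.

The symmetric tensor $\sum_j\langle a_{v_j}\otimes a_{v_j}\rangle$ on $X$ is invariant under $I,J,K$ and has trace $\rho$. It therefore equals $\rho/4$ times the metric, and
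\begin{equation*}
\sum_j\langle a_{v_j}\wedge Ia_{v_j}\rangle=\frac\rho2\,\sigma_I .
\end{equation*}
The lemma follows from $d(Id\zeta)\wedge\sigma_I=(\Delta\zeta)\,dv$.
\end{proof}

\begin{theorem}\label{selfadjoint1}
Let $M$ be a hyperk\"ahler family of instantons on $X$, complete up to bubbling at a finite set $S$. If $F_V$ is bounded and $Y$ is bounded on bounded subsets of $M$, then $D_Y$ is essentially self-adjoint on smooth compactly supported spinors.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{selfadjoint1}]
We may assume that $M$ is connected. Choose $r_0$ so small that the balls $B_p(4r_0)$, $p\in S$, are disjoint, relatively compact and convex. Let $G_p$ be the positive Dirichlet Green's function of $B_p(4r_0)$ with pole $p$. Let $\zeta_p$ be a cut-off function that equals $1$ on $B_p(2r_0)$ and is supported in $B_p(3r_0)$.

Put $\Gamma=\sum_p\zeta_p^2G_p$, and let $r$ be the distance to $S$. Then
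\begin{equation}\label{green}
\Gamma\geq C^{-1}r^{-2}\ \text{ for }r\leq2r_0,\qquad|d\Gamma|\leq Cr^{-3},\qquad|d\Gamma|^2\leq C\,\Gamma\,r^{-4}.
\end{equation}
Moreover, $\Delta\Gamma+\sum_p\delta_p$ is smooth with compact support. Define
\begin{equation*}
u=1+\int_X\Gamma\,|F|^2\,dv .
\end{equation*}
This is a smooth function on $M$. Approximating $\Gamma$ in $W^{1,1}$ by smooth functions, we may take $\zeta=\Gamma$ in Lemmas \ref{slant} and \ref{laplace}. Since $\rho\geq0$ and $\int_X\rho=4N$, we obtain
\begin{equation}\label{super}
\Delta u\leq C .
\end{equation}

We next show that
\begin{equation}\label{grad}
|\nabla u|\leq C\,u^{3/2}.
\end{equation}
Fix a point of $M$ and let $\lambda=c\,u^{-1/2}$, with a small constant $c\leq r_0$. By (\ref{green}),
\begin{equation*}
\int_{B_p(2\lambda)}|F|^2\leq C\lambda^2u=Cc^2 .
\end{equation*}
If $c$ is small enough, Uhlenbeck's $\varepsilon$-regularity theorem \cite{U} gives $|F|\leq C\lambda^{-2}$ on $B_p(3\lambda/2)$.

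By (F1) and (\ref{bianchi}), $d_A^+a_v=0$ for all $v$. Applying this to $Iv$ and using $\sigma_I\wedge Ia=*a$, we also get $d_A^*a_v=0$. The Weitzenb\"ock formula then shows that $\Delta|a_v|\geq-C\lambda^{-2}|a_v|$ on $B_p(3\lambda/2)$. By the mean value inequality, $|a_v|\leq C\lambda^{-2}|v|$ on $B_p(\lambda)$. Splitting the integral for $du$ at $r=\lambda$ and using (\ref{green}), we find
\begin{align*}
|du(v)|&\leq C\lambda^{-4}|v|\int_{\{r<\lambda\}}r^{-3}+C\,|v|\left(\int_{\{r\geq\lambda\}}|d\Gamma|^2|F|^2\right)^{1/2}\\
&\leq C\big(\lambda^{-3}+\lambda^{-2}u^{1/2}\big)|v| .
\end{align*}
This proves (\ref{grad}).

It follows that the conformal metric $u\,g$ is complete. Indeed, a path of finite length for $u\,g$ has finite length for $g$, and $\ln u$ is bounded along it by (\ref{grad}). Then (\ref{green}) implies (\ref{bubble}), so the path converges. Consequently, there are compactly supported Lipschitz functions $\chi_j$ with
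\begin{equation}\label{cut}
0\leq\chi_j\leq1,\qquad\chi_j\to1\ \text{ pointwise},\qquad|\nabla\chi_j|\leq u^{1/2}/j .
\end{equation}

Now take $Y=0$ and write $D=D_0$. We use an Agmon-type argument, as in Nenciu and Nenciu \cite{NN}. Put $\mathcal W=|\nabla u|^2/(4u^2)$. By (\ref{super}), $-\Delta\sqrt u\geq(\mathcal W-C)\sqrt u$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\int_M|\nabla f|^2\geq\int_M(\mathcal W-C)f^2
\end{equation}
for compactly supported Lipschitz functions $f$.

Suppose that $\psi\in L^2$ and $D\psi=\pm i\kappa\psi$, with $\kappa>0$. Then $\psi$ is smooth and $D^2\psi=-\kappa^2\psi$, so
\begin{equation*}
\|D(f\psi)\|^2=\int_M\big(|\nabla f|^2-\kappa^2f^2\big)|\psi|^2 .
\end{equation*}
By (\ref{lich}), Kato's inequality and (\ref{hardy}), the left side is at least $\int_M(\mathcal W-C_1)f^2|\psi|^2$, where $C_1$ does not depend on $\kappa$. Hence
\begin{equation*}
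(\kappa^2-C_1)\int_Mf^2|\psi|^2\leq\int_M\big(|\nabla f|^2-\mathcal Wf^2\big)|\psi|^2 .
\end{equation*}
For $f=\chi_ju^{-1/2}$, the bounds (\ref{grad}) and (\ref{cut}) give
\begin{equation*}
|\nabla f|^2-\mathcal Wf^2=\frac{|\nabla\chi_j|^2}{u}-\frac{\chi_j\langle\nabla\chi_j,\nabla u\rangle}{u^2}\leq\frac Cj .
\end{equation*}
Taking $\kappa^2>C_1$ and letting $j\to\infty$, we conclude that $\psi=0$. So $D$ is essentially self-adjoint.

For general $Y$, suppose that $\psi$ and $D_Y\psi$ are in $L^2$. Let $\chi$ be a Lipschitz cut-off that equals $1$ on a metric ball of radius $R$ about a fixed point and vanishes outside the ball of radius $2R$, with $|\nabla\chi|\leq1/R$. Since $D_Y-D$ is bounded on bounded sets, $D(\chi\psi)\in L^2$. So $\chi\psi$ is a limit of compactly supported spinors in the graph norm of $D$.

Multiplying these by a second cut-off keeps their supports in a fixed bounded set. They then converge in the graph norm of $D_Y$ as well. Finally, $\chi\psi\to\psi$ in that norm as $R\to\infty$. Thus $\psi$ lies in the domain of the closure of $D_Y$, and the theorem follows.
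\end{proof}

To apply this to singular monopoles, one uses Kronheimer's correspondence \cite{K}. It identifies them, isometrically up to a constant factor, with circle invariant instantons on a multi-Taub--NUT space. The set $S$ is the fixed point set of the circle, and bubbling at $S$ is monopole bubbling.

The vector fields $Y$ of \cite{MRV1} satisfy the required bound. Indeed, such a field is represented by $d_{\hat A}\epsilon$, where $\epsilon$ is harmonic with a prescribed value $y$ at infinity. The maximum principle gives $|\epsilon|\leq|y|$. Also, $\epsilon$ minimizes $\|d_{\hat A}\epsilon\|$ in its class modulo the Lie algebra of $\mathcal G$. Along the horizontal lift of a path of length $\ell$ from $m_0$ to $m$, the connection changes by at most $\ell$ in $L^2$. Using the minimizer at $m_0$ as a competitor at $m$, we get $|Y|(m)\leq|Y|(m_0)+C|y|\,\ell$.

\begin{thebibliography}{CDMMS}

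\bibitem[AH]{AH} M. Atiyah and N. Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem[AS]{AS} M. Atiyah and I. Singer, Dirac operators coupled to vector potentials, Proc. Nat. Acad. Sci. USA 81 (1984).

\bibitem[BM]{BM} T. D. Brennan and G. W. Moore, A note on the semiclassical formulation of BPS states in four-dimensional $N=2$ theories, arXiv:1610.00697.

\bibitem[CDMMS]{CDMMS} W.-y. Chuang, D.-E. Diaconescu, J. Manschot, G. W. Moore and Y. Soibelman, Geometric engineering of (framed) BPS states, arXiv:1301.3065.

\bibitem[CD]{CD} C. C\'ordova and T. Dumitrescu, Current algebra constraints on BPS particles, lecture by T. Dumitrescu, PIRSA:16030131.

\bibitem[DS]{DS} M. Del Zotto and A. Sen, About the absence of exotics and the Coulomb branch formula, arXiv:1409.5442.

\bibitem[DK]{DK} S. Donaldson and P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

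\bibitem[GMN]{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, Framed BPS states, arXiv:1006.0146.

\bibitem[GN]{GN} T. Gocho and H. Nakajima, Einstein--Hermitian connections on hyper-K\"ahler quotients, J. Math. Soc. Japan 44 (1992).

\bibitem[G]{G} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, J. Differential Geom. 33 (1991).

\bibitem[H]{H} N. Hitchin, $L^2$-cohomology of hyperk\"ahler quotients, Comm. Math. Phys. 211 (2000).

\bibitem[JZ]{JZ} J. Jost and K. Zuo, Vanishing theorems for $L^2$-cohomology on infinite coverings of compact K\"ahler manifolds and applications in algebraic geometry, Comm. Anal. Geom. 8 (2000).

\bibitem[K]{K} P. Kronheimer, \emph{Monopoles and Taub--NUT metrics}, M.Sc. thesis, Oxford, 1985.

\bibitem[LS]{LS} P. Li and R. Schoen, $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds, Acta Math. 153 (1984).

\bibitem[Ma]{Ma} A. Maciocia, Metrics on the moduli spaces of instantons over Euclidean 4-space, Comm. Math. Phys. 135 (1991).

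\bibitem[Me]{Me} J. Mendizabal, A hyper-K\"ahler metric on the moduli spaces of monopoles with arbitrary symmetry breaking, arXiv:2306.03069.

\bibitem[MRV1]{MRV1} G. W. Moore, A. B. Royston and D. Van den Bleeken, $L^2$-kernels of Dirac-type operators on monopole moduli spaces, arXiv:1512.08923.

\bibitem[MRV2]{MRV2} G. W. Moore, A. B. Royston and D. Van den Bleeken, Semiclassical framed BPS states, arXiv:1512.08924.

\bibitem[MW]{MW} O. Munteanu and J. Wang, Topology of K\"ahler Ricci solitons, J. Differential Geom. 100 (2015).

\bibitem[NN]{NN} G. Nenciu and I. Nenciu, On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\R^n$, Ann. Henri Poincar\'e 10 (2009).

\bibitem[Sh]{Sh} B. Shiffman, On the removal of singularities of analytic sets, Michigan Math. J. 15 (1968).

\bibitem[SY]{SY} M. Stern and P. Yi, Counting Yang--Mills dyons with index theorems, Phys. Rev. D 62 (2000).

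\bibitem[U]{U} K. Uhlenbeck, Removable singularities in Yang--Mills fields, Comm. Math. Phys. 83 (1982).

\bibitem[V]{V} M. Verbitsky, Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds, arXiv:math/0604303.

\bibitem[Y]{Y} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, Indiana Univ. Math. J. 25 (1976).

\end{thebibliography}

\end{document}
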